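\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Act}{\mathbb{A}}
\newcommand{\eats}[1]{\mathord{|#1\rangle}}
\DeclareMathOperator{\cost}{cost}

\title{Bisimulation-Finite Pushdown Systems\\ Have Small Descriptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of G\"oller and Parys that the bisimulation quotient of a pushdown system, when finite, has elementary size. The proof measures a configuration by the size of its smallest circular description and bounds this quantity by induction while the stack is popped. The resulting bound on the quotient is doubly exponential, like the best one known.
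\end{abstract}

\section{Introduction}

\paragraph{General background.}
A pushdown system may have infinitely many configurations and still behave like a finite system. One would like to recognize when this happens, and to know how large the finite system has to be. For deterministic pushdown automata and language equivalence, Stearns~\cite{Stearns} solved the first problem by giving a bound for the second, and Valiant~\cite{Valiant} lowered the bound to a doubly exponential one. For nondeterministic systems one replaces language equivalence by bisimilarity~\cite{Milner} and arrives at the \emph{bisimulation finiteness problem}.

\paragraph{Bisimulation finiteness of pushdown systems.}
Jan\v{c}ar~\cite{Jancar} proved this problem decidable. His algorithm calls a decision procedure for bisimilarity of pushdown systems~\cite{Senizergues}, a problem that is Ackermann-complete~\cite{JS,ZYLX}. G\"oller and Parys~\cite{GP20} obtained an elementary algorithm by showing that a finite quotient has at most six-fold exponential size. They later reduced the bound to a doubly exponential one, extended it to deterministic $\varepsilon$-rules, and proved the extended problem $2$-$\mathsf{EXPTIME}$-complete~\cite{GP23}.

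These are the only proofs of an elementary bound that we know of. Both pump a reachable configuration to $q\alpha\beta^e\gamma$, and both spend their main effort on bounding the least $e$ for which $\beta^e\gamma$ behaves like the infinite stack $\beta^\omega$. The first proof constructs a popping run that meets many bisimulation classes in every long interval, and shows that a run imitating it has to push. The second, already in the $\varepsilon$-free form outlined in~\cite[Section~3]{GP23}, tracks equivalence levels between finite and infinite stacks and distinguishes two shapes of the imitating run. It then counts descriptions twice, once to bound $e$ and once to bound the number of classes.

\paragraph{Our contribution.}
We prove the theorem of~\cite{GP20}, with a doubly exponential bound, without estimating $e$ at all. Call a set of configurations \emph{closed} if popping one symbol from a member always leads back into the set, up to bisimilarity. The \emph{cost} of a configuration is the least size of a closed set that contains it, again up to bisimilarity. Few classes have small cost. Configurations with stack $\beta^j\gamma$ have small cost when $j$ is large, and we show that the cost stays small as $j$ decreases to $0$, however many steps this takes. All stacks are finite, no equivalence levels are tracked, and descriptions are counted once.

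Several ingredients are inherited. The passage to $q\alpha\beta^j\gamma$ for large $j$ follows~\cite{Jancar,GP20,GP23}. From~\cite{GP20} we take the idea of describing the configurations near two bisimilar runs in terms of each other, which is related to the balancing steps of equivalence proofs~\cite{Senizergues,JancarEq}. Our idempotent words and our induction on a set of control states correspond to the linked pairs and monochromatic intervals of~\cite{GP20}. A closed set is essentially a graph presentation of a regular term, as in~\cite{Jancar}, read up to bisimilarity. The new step is to use its least size as an invariant, and to restart the imitating run from a small closed set at the last moment when this is possible.

\paragraph{Future research questions.}
Like~\cite{GP20}, and unlike~\cite{GP23}, we consider systems without $\varepsilon$-rules: we use that popping $k$ symbols takes at least $k$ visible steps. We leave open whether closed sets also shorten the proof for deterministic $\varepsilon$-rules.

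\section{Preliminaries}

A \emph{labeled transition system} (LTS) consists of a set of states and a relation $\to_a$ on it for each $a$ in a finite set $\Act$. We write $\to$ for the union of these relations. A \emph{run} of length $m$ is a sequence $s_0\to\dots\to s_m$.

A symmetric relation $R$ on states is a \emph{bisimulation} if, whenever $s\mathrel{R}t$ and $s\to_a s'$, there is $t\to_a t'$ with $s'\mathrel{R}t'$. The largest bisimulation is an equivalence, called \emph{bisimilarity} and written $\sim$. If $s_0\sim t_0$, then every run $s_0\to\dots\to s_m$ can be \emph{imitated} by a run $t_0\to\dots\to t_m$ with $s_i\sim t_i$ for all $i$.

Let $\sim_0$ relate all states, and let $s\sim_{k+1}t$ hold if, for every $a$, each $a$-successor of either state is $\sim_k$-related to an $a$-successor of the other. These relations form a decreasing chain of equivalences. In a finitely branching LTS their intersection is a bisimulation, and so equals $\sim$.

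A \emph{pushdown system} (PDS) $\Pp=(Q,\Gamma,\Act,\Delta)$ has nonempty finite sets $Q$ of control states and $\Gamma$ of stack symbols, and a finite set of rules $\Delta\subseteq Q\times\Gamma\times\Act\times Q\times\Gamma^*$. Its size is\footnote{In~\cite{GP20} each rule counts as one, and systems are normalized so that rules push at most two symbols. For such systems the two sizes differ by a factor of at most three.}
\[
|\Pp|=|Q|+|\Gamma|+|\Act|+\sum_{(p,X,a,q,\alpha)\in\Delta}(1+|\alpha|).
\]
A \emph{configuration} is a word $q\gamma\in Q\Gamma^*$, and its \emph{height} is $|\gamma|$. The configurations form a finitely branching LTS, with $pX\gamma\to_a q\alpha\gamma$ for all $(p,X,a,q,\alpha)\in\Delta$ and $\gamma\in\Gamma^*$. Bisimilarity always refers to this LTS. We write $\Ll(\Pp,s_0)$ for the part reachable from $s_0$. Its \emph{quotient} $[\Ll(\Pp,s_0)]$ is obtained by merging bisimilar states, and the size of the quotient is the number of classes.

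\begin{theorem}\label{thm:main}
There is a polynomial $f$ such that, for every PDS $\Pp$ and every configuration $p_0\alpha_0$, if $[\Ll(\Pp,p_0\alpha_0)]$ is finite, then
\[
\bigl|[\Ll(\Pp,p_0\alpha_0)]\bigr|\le |\Pp|^{|\alpha_0|}\cdot 2^{2^{f(|\Pp|)}}.
\]
In particular, this size is bounded by an elementary function of $|\Pp|$ and $|\alpha_0|$.
\end{theorem}

Ku\v{c}era and Mayr~\cite{KM} showed that bisimilarity between a given pushdown configuration and a state of a given finite LTS is decidable in polynomial space. As in~\cite{GP20,GP23}, trying all finite systems within the bound gives an algorithm.

\begin{corollary}
Bisimulation finiteness of pushdown systems is in $2$-$\mathsf{EXPSPACE}$.
\end{corollary}

\paragraph{Convention.}
We fix $\Pp$ and put $n=|\Pp|$. Thus $|Q|$, $|\Gamma|$ and the lengths of all pushed words are less than $n$. We also fix the constants
\[
E=n^{n^3}\qquad\text{and}\qquad F=n^3\,2^n.
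\]

\section{Basic facts on pushdown systems}\label{sec:basics}

Following~\cite{GP20}, let $\eats{\alpha}(q)=\{r\in Q\mid q\alpha\to^* r\}$ be the set of control states in which the popping of $\alpha$ from $q$ can end. For $U\subseteq Q$, put $\eats{\alpha}(U)=\bigcup_{q\in U}\eats{\alpha}(q)$ and $U\gamma=\{r\gamma\mid r\in U\}$. Three properties are immediate.
\begin{enumerate}
\item[(P1)] $\eats{\alpha\beta}(U)=\eats{\beta}(\eats{\alpha}(U))$.
\item[(P2)] If $q\alpha\to^*q'\alpha'$, then $\eats{\alpha'}(q')\subseteq\eats{\alpha}(q)$.
\item[(P3)] Appending $\gamma$ to all stacks turns a run from $q\alpha$ into a run from $q\alpha\gamma$. Every run from $q\alpha\gamma$ has this form until it first visits some $r\gamma$ with $r\in\eats{\alpha}(q)$, which takes at least $|\alpha|$ steps.
\end{enumerate}

The next four lemmata are standard. They are proved in the Appendix.

\begin{lemma}\label{lem:congruence}
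If $r\gamma\sim_k r\gamma'$ for all $r\in\eats{\alpha}(q)$, then $q\alpha\gamma\sim_{k+|\alpha|}q\alpha\gamma'$. In particular, $q\alpha\gamma\sim_{|\alpha|}q\alpha\gamma'$ always holds.
\end{lemma}

\begin{lemma}\label{lem:pop}
If $r\in\eats{\alpha}(q)$, then some run from $q\alpha$ to $r$ has length at most $E|\alpha|$.
\end{lemma}

\begin{lemma}\label{lem:pump}
Every configuration of height at least $|\alpha_0|+F$ reachable from $p_0\alpha_0$ can be written as $q\alpha\beta\gamma$, where $\beta\ne\varepsilon$, $|\alpha\beta|\le F$, $\eats{\alpha\beta}(q)=\eats{\alpha}(q)$, and $p_0\alpha_0\to^*q\alpha\beta^i\gamma$ for all $i\in\Nat$.
\end{lemma}

A word $\beta\in\Gamma^+$ is \emph{idempotent} if $\eats{\beta\beta}=\eats{\beta}$.

\begin{lemma}\label{lem:idempotent}
Every $\beta\in\Gamma^+$ has an idempotent power $\beta^m$ with $1\le m\le 2^{n^2}$.
\end{lemma}

\section{The heart of the proof: closed sets}

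\begin{definition}
The \emph{children} of a configuration $qX\gamma$ are the configurations $r\gamma$ with $r\in\eats{X}(q)$. A configuration with empty stack has no children. A finite set $S$ of configurations is \emph{closed} if every child of a member of $S$ is bisimilar to a member of $S$. The \emph{cost} of a configuration $s$, written $\cost(s)$, is the least cardinality of a closed set with a member bisimilar to $s$.
\end{definition}

Bisimilar configurations have the same cost. The cost of $q\gamma$ is finite, because the configurations whose stack is a suffix of $\gamma$ form a closed set. It can be far below the height: with only the rules $qX\to_a q$ and $qY\to_a qY$, every singleton $\{qX^iY\}$ is closed.

A closed set can be read as a system of guarded equations, each expressing a member through its children. Our first lemma is an instance of the classical fact that such systems have unique solutions~\cite{Milner}.

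\begin{lemma}\label{lem:count}
For every $K\ge1$, the configurations of cost at most $K$ fall into at most $(n^2K^n)^K$ bisimulation classes.
\end{lemma}

\begin{proof}
Given $s$ of cost at most $K$, list a closed set as $s_1,\dots,s_K$, with repetitions allowed and $s_1\sim s$. For each $i$, record the control state of $s_i$ and its top symbol, if any. For each child $r\gamma$ of $s_i$, record also an index $g(i,r)$ with $r\gamma\sim s_{g(i,r)}$. There are at most $(n^2K^n)^K$ possible records.

Suppose that a second list $s'_1,\dots,s'_K$ has the same record. We show by induction on $k$ that $s_i\sim_k s'_i$ for all $i$; this gives $s_1\sim s'_1$. The case $k=0$ is trivial, as is the case of empty stacks. If $s_i=qX\gamma$ and $s'_i=qX\gamma'$, then for all $r\in\eats{X}(q)$ the induction hypothesis gives
\[
r\gamma\sim s_{g(i,r)}\sim_k s'_{g(i,r)}\sim r\gamma'.
\]
Hence $s_i\sim_{k+1}s'_i$ by Lemma~\ref{lem:congruence}.
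\end{proof}

The second lemma supplies all our upper bounds on cost. Say that $s$ is \emph{$L$-built from} a set $T$ of configurations if $s\sim q\alpha\gamma$ for some $q,\alpha,\gamma$ such that $1\le|\alpha|\le L$ and $r\gamma\in T$ for all $r\in\eats{\alpha}(q)$. The point is that configurations may be built from one another in a circle.

\begin{lemma}\label{lem:glue}
Let $K\ge nL$.
\begin{enumerate}
\item[(a)] If each member of a finite set $T$ has cost at most $K$ or is $L$-built from $T$, then all members of $T$ have cost at most $|T|\cdot K$.
\item[(b)] If $s$ is $L$-built from configurations of cost at most $K$, then $\cost(s)\le nK$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each $s\in T$ we choose a set $S_s$ of at most $K$ configurations, one of them bisimilar to $s$. If $\cost(s)\le K$, we take a closed set with these properties. Otherwise, let $s\sim q\alpha\gamma$ witness that $s$ is $L$-built from $T$, and take
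\[
S_s=\{r\alpha''\gamma\mid \alpha=\alpha'\alpha'',\ \alpha''\ne\varepsilon,\ r\in\eats{\alpha'}(q)\}.
\]
This set contains $q\alpha\gamma$ and has at most $nL\le K$ members. By (P1), a child of one of its members either lies in $S_s$ or is a configuration $t=r\gamma$ with $r\in\eats{\alpha}(q)$. In the latter case $t\in T$, so $t$ is bisimilar to a member of $S_t$. Hence $\bigcup_{s\in T}S_s$ is closed.

(b) At most $|Q|<n$ configurations are needed to build $s$. Apply (a) to these together with~$s$.
\end{proof}

\section{Main technical theorem}

The following theorem says that if stacking copies of $\beta$ eventually stops changing the behavior, then the cost is small for every number of copies. The bound depends neither on $\gamma$ nor on the point at which the behavior stabilizes.

\begin{theorem}\label{thm:technical}
Let $\beta\in\Gamma^+$ be idempotent, let $\gamma\in\Gamma^*$, and let $U\subseteq Q$ satisfy $\eats{\beta}(U)=U$. Suppose that $r\beta^j\gamma\sim r\beta^{j+1}\gamma$ for all $r\in U$ and all sufficiently large $j$. Then, with $\ell=E(E+|\beta|)$,
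\[
\cost(r\beta^j\gamma)\le n^{3|U|+2}\,\ell\qquad\text{for all $r\in U$ and all $j\in\Nat$.}
\]
\end{theorem}

We first derive the main result from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The reachable configurations fall into finitely many classes, and any two of these classes are separated by some $\sim_k$. So we can fix $k$ such that $\sim_k$ and $\sim$ agree on reachable configurations.

Consider a reachable configuration of height at least $|\alpha_0|+F$, and write it as $q\alpha\beta\gamma$ according to Lemma~\ref{lem:pump}. The set $U=\eats{\alpha}(q)=\eats{\alpha\beta}(q)$ satisfies $\eats{\beta}(U)=U$ by (P1). Let $\hat\beta$ be the idempotent power of $\beta$ given by Lemma~\ref{lem:idempotent}. Then $\eats{\hat\beta}(U)=U$ and $|\hat\beta|\le2^{n^2}F$.

For $r\in U$ and $j\in\Nat$, the configuration $r\hat\beta^j\gamma$ is reachable via $q\alpha\hat\beta^j\gamma$. For $j\ge k$, Lemma~\ref{lem:congruence} gives $r\hat\beta^j\gamma\sim_k r\hat\beta^{j+1}\gamma$, so these two configurations are bisimilar. Theorem~\ref{thm:technical}, with $j=0$, now shows that all members of $U\gamma$ have cost at most
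\[
K_0=n^{3n+2}\,E\,(E+2^{n^2}F).
\]
The configuration $q\alpha\beta\gamma$ is $F$-built from $U\gamma$, and $K_0\ge nF$. By Lemma~\ref{lem:glue}(b), its cost is at most $K=nK_0$.

There are at most $n^{|\alpha_0|+F}$ configurations of height less than $|\alpha_0|+F$. By Lemma~\ref{lem:count}, the quotient therefore has size at most
\[
n^{|\alpha_0|+F}+(n^2K^n)^K.
\]
Since $F\le K=2^{O(n^3\log n)}$, the theorem follows.
\end{proof}

\section{Overview of the proof of Theorem~\ref{thm:technical}}

We fix a threshold and call a configuration cheap if its cost does not exceed it. For large $j$, the members of $U\beta^j\gamma$ are built from themselves, and so are cheap. We then lower $j$ one step at a time, always keeping a cheap configuration just above the stack $\beta^j\gamma$.

To make a step, we pop one more copy of $\beta$ and look at the last cheap configuration on the way. If it lies near the new level, we keep it. Otherwise, we replace it by a bisimilar member $t$ of a small closed set. The end of the run is built from the children of $t$, because a run imitating it from $t$ cannot visit these cheap children. The children are in turn built from the configurations at the new level, because they are close to $t$ while the new level is far away. By Lemma~\ref{lem:glue}, this circle makes the new level cheap after all, and the old closed set is no longer needed.

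Control states from which popping $\beta$ reaches only a part of $U$ are handled by induction on $|U|$.

\section{Runs along which the cost grows}

The next lemma describes what the last cheap configuration of a run provides.

\begin{lemma}\label{lem:last}
Let $s_0\to\dots\to s_m$ be a run with $\cost(s_0)\le K<\cost(s_m)$. There are an index $i<m$ and a set $B$ of at most $|Q|$ configurations such that
\begin{enumerate}
\item[(a)] $s_i$ and all members of $B$ have cost at most $K$;
\item[(b)] each member of $B$ is bisimilar to a configuration reachable from $s_i$ in at most $E$ steps;
\item[(c)] $s_m$ is $nm$-built from $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i$ be the last index with $\cost(s_i)\le K$, and choose $t\sim s_i$ in a closed set of size at most $K$. Since $s_i$ has a successor, so does $t$, and we can write $t=qX\mu$. Let $B$ be the set of children of $t$. Each child is bisimilar to a member of the same closed set, which gives~(a). By Lemma~\ref{lem:pop}, each child is reachable from $t$ in at most $E$ steps, and imitating these steps from $s_i$ gives~(b).

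For (c), imitate $s_i\to\dots\to s_m$ from $t$. Every configuration after $t$ on the imitating run has cost greater than $K$, and so is not in $B$. By (P3), this run ends in a configuration $p\xi\mu\sim s_m$ with $qX\to^*p\xi$ and $\xi\ne\varepsilon$. We have $|\xi|\le1+(n-1)m\le nm$, and $\eats{\xi}(p)\subseteq\eats{X}(q)$ by (P2).
\end{proof}

\section{The core of the proof of Theorem~\ref{thm:technical}}

We fix $\beta$ and $\gamma$ and use induction on $|U|$. There is nothing to prove for $U=\emptyset$, so let $U\ne\emptyset$. Put
\[
\gamma_j=\beta^j\gamma,\qquad L=n\ell,\qquad K'=n^{3|U|-1}\ell,\qquad K=n^2K'.
\]
Then $|\beta|\le L$ and $nL\le K'\le K$. Our goal is to show that $\cost(r\gamma_j)\le nK$ for all $r\in U$ and $j\in\Nat$. A configuration is \emph{cheap} if its cost is at most $K$.

\paragraph{Full states.}
Call $r\in U$ \emph{full} if $\eats{\beta}(r)=U$. If $r\in U$ is not full, then $U'=\eats{\beta}(r)$ is a proper subset of $U$, and $\eats{\beta}(U')=U'$ because $\beta$ is idempotent. So the induction hypothesis applies to $U'$. Writing $W$ for the union of all these sets $U'$, we obtain
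\begin{equation}\label{eq:old}
\cost(u\gamma_j)\le K'\qquad\text{for all $u\in W$ and $j\in\Nat$.}
\end{equation}
If no state is full, then $W=\eats{\beta}(U)=U$ and we are done. From now on, assume that a full state exists.

\paragraph{Anchors.}
An \emph{anchor at level $j$} is a cheap configuration $p\delta\gamma_j$ with
\[
|\delta|\le E\qquad\text{and}\qquad\eats{\delta\beta}(p)=U.
\]
In particular, if $r$ is full and $r\gamma_j$ is cheap, then $r\gamma_j$ is an anchor at level $j$.

For sufficiently large $j$ we have $r\gamma_j\sim r\beta\gamma_j$ for all $r\in U$, so every member of $U\gamma_j$ is $L$-built from $U\gamma_j$. By Lemma~\ref{lem:glue}(a), these configurations have cost at most $|U|K'\le K$. Hence all sufficiently large levels have anchors.

By downward induction, part (b) of the next lemma gives an anchor at every level $j\ge1$. Part~(a) then gives the required bound for every $j\ge0$, which proves Theorem~\ref{thm:technical}.

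\begin{lemma}\label{lem:step}
Let $j\in\Nat$, and suppose that there is an anchor at level $j+1$. Then
\begin{enumerate}
\item[(a)] $\cost(r\gamma_j)\le nK$ for all $r\in U$;
\item[(b)] if $j\ge1$, there is an anchor at level $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the anchor be $p\delta\gamma_{j+1}=p\delta\beta\gamma_j$. Consider any $r\in U$ for which $r\gamma_j$ is not cheap. By Lemma~\ref{lem:pop}, there is a run from $p\delta\beta$ to $r$ of length at most $\ell$. Append $\gamma_j$ to its stacks and apply Lemma~\ref{lem:last}. We get a cheap configuration $s_r=p_r\delta_r\gamma_j$ on this run and a set $B_r$ of at most $|Q|$ cheap configurations such that
\begin{equation}\label{eq:down}
r\gamma_j\text{ is $L$-built from }B_r.
\end{equation}
By Lemma~\ref{lem:glue}(b), $\cost(r\gamma_j)\le nK$. This proves (a).

For (b), let $j\ge1$ and suppose that level $j$ has no anchor. Let $r$ be any full state. Then $r\gamma_j$ is not cheap, so $s_r$ and $B_r$ are defined. The run $p\delta\beta\to^*p_r\delta_r\to^*r$ has length at most $\ell$, so $|\delta_r|\le\ell$, and by (P2),
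\[
r\in\eats{\delta_r}(p_r)\subseteq U.
\]
Since $\eats{\beta}(r)=\eats{\beta}(U)=U$, it follows that $\eats{\delta_r\beta}(p_r)=U$. But $s_r$ is cheap and is not an anchor at level $j$. Therefore $|\delta_r|>E$.

By (P3), every configuration reachable from $s_r$ in at most $E$ steps has the form $p'\chi\gamma_j$, where $p_r\delta_r\to^*p'\chi$ and $1\le|\chi|\le\ell+(n-1)E\le L$. Moreover, $\eats{\chi}(p')\subseteq U$ by (P2). Thus Lemma~\ref{lem:last}(b) shows that
\begin{equation}\label{eq:back}
\text{every member of $B_r$ is $L$-built from }U\gamma_j.
\end{equation}

Now consider the set
\[
T=U\gamma_j\ \cup\ W\gamma_{j-1}\ \cup\bigcup_{r\text{ full}}B_r,
\]
which has at most $2|Q|+|Q|^2\le n^2$ members. Those in $W\gamma_{j-1}$ have cost at most $K'$ by~\eqref{eq:old}. All the others are $L$-built from $T$:
\begin{itemize}
\item for full $r$, this holds for $r\gamma_j$ by~\eqref{eq:down} and for the members of $B_r$ by~\eqref{eq:back};
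\item for $r\in U$ not full, $r\gamma_j=r\beta\gamma_{j-1}$ is $L$-built from $W\gamma_{j-1}$.
\end{itemize}
By Lemma~\ref{lem:glue}(a), applied with $K'$, every member of $T$ has cost at most $n^2K'=K$. So $r\gamma_j$ is cheap for a full state $r$, and level $j$ has an anchor. This contradiction proves~(b).
\end{proof}

\section{Conclusion}

In a bisimulation-finite pushdown system of size $n$, every reachable configuration of height at least $|\alpha_0|+F$ is described by a closed set of size $2^{O(n^3\log n)}$. Counting these descriptions bounds the quotient by $n^{|\alpha_0|}\cdot2^{2^{O(n^3\log n)}}$. Finiteness of the quotient was used only to know that the classes of $r\beta^j\gamma$ eventually stabilize. We never needed to know when they do, because Lemma~\ref{lem:step} passes an anchor from one level to the next with the same bound on its cost.

\begin{thebibliography}{99}

\bibitem{GP20}
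S.~G\"oller and P.~Parys.
Bisimulation finiteness of pushdown systems is elementary.
In \emph{Proc.\ LICS 2020}, 521--534. arXiv:2005.06285.

\bibitem{GP23}
S.~G\"oller and P.~Parys.
Weak bisimulation finiteness of pushdown systems with deterministic $\varepsilon$-transitions is 2-ExpTime-complete.
In \emph{Proc.\ SODA 2023}. arXiv:2608.10583.

\bibitem{Jancar}
P.~Jan\v{c}ar.
Deciding semantic finiteness of pushdown processes and first-order grammars w.r.t.\ bisimulation equivalence.
\emph{J.\ Comput.\ Syst.\ Sci.} 109 (2020). arXiv:1305.0516.

\bibitem{JancarEq}
P.~Jan\v{c}ar.
Equivalence of pushdown automata via first-order grammars.
\emph{J.\ Comput.\ Syst.\ Sci.} 115 (2021). arXiv:1812.03518.

\bibitem{JS}
P.~Jan\v{c}ar and S.~Schmitz.
Bisimulation equivalence of first-order grammars is ACKERMANN-complete.
In \emph{Proc.\ LICS 2019}. arXiv:1901.07170.

\bibitem{KM}
A.~Ku\v{c}era and R.~Mayr.
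On the complexity of checking semantic equivalences between pushdown processes and finite-state processes.
\emph{Inf.\ Comput.} 208 (2010), 772--796.

\bibitem{Milner}
R.~Milner.
\emph{Communication and Concurrency}.
Prentice Hall, 1989.

\bibitem{Senizergues}
G.~S\'enizergues.
The bisimulation problem for equational graphs of finite out-degree.
\emph{SIAM J.\ Comput.} 34 (2005), 1025--1106.

\bibitem{Stearns}
R.~E. Stearns.
A regularity test for pushdown machines.
\emph{Information and Control} 11 (1967), 323--340.

\bibitem{Valiant}
L.~G. Valiant.
Regularity and related problems for deterministic pushdown automata.
\emph{J.\ ACM} 22 (1975), 1--10.

\bibitem{ZYLX}
W.~Zhang, Q.~Yin, H.~Long and X.~Xu.
Bisimulation equivalence of pushdown automata is Ackermann-complete.
In \emph{Proc.\ ICALP 2020}, LIPIcs 168, article 141.

\end{thebibliography}

\appendix
\section*{Appendix}

Here we prove the four standard lemmata of Section~\ref{sec:basics}.

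\subsection*{Proof of Lemma~\ref{lem:congruence}}

Fix $k,\gamma,\gamma'$, and call $q\alpha$ \emph{admissible} if it satisfies the hypothesis of the lemma. We show by induction on $i$ that $q\alpha\gamma\sim_i q\alpha\gamma'$ for every admissible $q\alpha$ with $i\le k+|\alpha|$. This is clear if $i=0$ or $\alpha=\varepsilon$. Otherwise, the $a$-successors of the two configurations are $q'\alpha'\gamma$ and $q'\alpha'\gamma'$, respectively, where $q\alpha\to_a q'\alpha'$. Each such $q'\alpha'$ is admissible by (P2), and $i-1\le k+|\alpha'|$. So corresponding successors are related by $\sim_{i-1}$, as required. The last assertion of the lemma is the case $k=0$.\qed

\subsection*{Proof of Lemma~\ref{lem:pop}}

The symbols of $\alpha$ are popped one after another, so it suffices to treat a single symbol $X$. A run from $qX$ to $r$ consists of a step to some $q'Y_1\dots Y_d$, where $d<n$, followed by $d$ runs that each pop one symbol. Decomposing these in the same way gives a tree with one node per step, of out-degree less than $n$. Label a node by $(p,Y,p')$ if its subtree represents a run from $pY$ to $p'$.

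In a shortest run no label repeats along a branch, since the lower subtree could replace the upper one. So every branch has at most $n^3$ nodes, and the tree has at most $n^{n^3}=E$ nodes.\qed

\subsection*{Proof of Lemma~\ref{lem:pump}}

Fix a run from $p_0\alpha_0$ to $q\delta$, where $|\delta|\ge|\alpha_0|+F$. For $0\le k<n^22^n$, let $t_k$ be the last configuration of the run whose height is at most $|\delta|-kn$. It exists because $p_0\alpha_0$ qualifies. A step raises the height by less than $n$, so the height of $t_k$ exceeds $|\delta|-(k+1)n\ge|\delta|-F\ge0$. In particular, if $k<k'$, then $t_{k'}$ is strictly lower than $t_k$ and occurs before it.

Write $t_k=q_kX_k\mu_k$. All later configurations are higher than $t_k$. By (P3), we have $\delta=\eta_k\mu_k$ with $q_kX_k\to^*q\eta_k$, and the height bound gives $|\eta_k|\le F$. There are fewer than $n^22^n$ possible triples $(q_k,X_k,\eats{\eta_k}(q))$, so two indices $k<k'$ have the same triple, say $(p,X,U)$.

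Put $\alpha=\eta_k$ and $\gamma=\mu_{k'}$, and define $\beta\ne\varepsilon$ by $\mu_k=\beta\gamma$. Then $\delta=\alpha\beta\gamma$ and $\alpha\beta=\eta_{k'}$, so $|\alpha\beta|\le F$ and $\eats{\alpha\beta}(q)=U=\eats{\alpha}(q)$. Cutting the run at $t_{k'}$ and $t_k$ gives
\[
p_0\alpha_0\to^*pX\gamma,\qquad pX\to^*pX\beta,\qquad pX\to^*q\alpha.
\]
Using the middle run $i$ times, we reach $q\alpha\beta^i\gamma$.\qed

\subsection*{Proof of Lemma~\ref{lem:idempotent}}

A map $\eats{\alpha}$ is determined by its values on single states, so there are at most $2^{n^2}$ such maps. Hence $\eats{\beta^i}=\eats{\beta^{i+d}}$ for some $i,d\ge1$ with $i+d\le2^{n^2}+1$. By (P1), $\eats{\beta^j}=\eats{\beta^{j+d}}$ for all $j\ge i$. Let $m$ be the multiple of $d$ with $i\le m<i+d$. Then $m\le2^{n^2}$ and $\eats{\beta^{2m}}=\eats{\beta^m}$.\qed

\end{document}
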